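\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\renewcommand\div{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nt}{\nabla^\top}
\newcommand{\np}{\nabla^\perp}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[A short proof of the moving monotonicity formulae]{A short proof of the moving monotonicity formulae in constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the moving monotonicity formulae of Naff and Zhu for minimal submanifolds in space forms. One integration by parts writes the monotone quantity as a density plus the integral of a nonnegative function which increases pointwise with the scale. Monotonicity, rigidity and the sharp area bound through a prescribed point all follow from this identity.
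\end{abstract}
\maketitle

\section{Introduction}

In \cite{NZb}, Naff and Zhu found weighted monotonicity formulae for minimal submanifolds of space forms, on sets which grow from a prescribed point until they fill a geodesic ball. Their result extends Zhu's Euclidean moving-centre formula \cite{Zhu18} and implies the sharp area estimates of \cite{BH17} and \cite{NZa}. The purpose of this note is to prove it by a single integration by parts.

Let $M\in\{\mathbb H^n,\mathbb R^n,\mathbb S^n\}$, with warping function $\sn(r)=\sinh r$, $r$, $\sin r$ respectively. Fix $1\le k\le n-1$ and put $A(r)=\int_0^r\sn^{k-1}$. Let $B^n_R$ be the open ball with centre $o$ and radius $R<\frac12\diam(M)$. Fix $y\in B^n_R$, write $r_y=d(y,\cdot)$ and $\delta=d(o,y)$, and let $\gamma$ be the geodesic through $o$ and $y$. (If $y=o$, conditions of orthogonality to $\gamma$ are void.) The totally geodesic hypersurfaces orthogonal to $\gamma$ cut the ball into slices. Let $u$ be the function which is constant on each slice and equals $r_y$ on $\pr B^n_R$, and set
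\[
f=\frac{A(r_y)}{A(u)},\qquad E_t=\{x\in\overline{B^n_R}: f(x)\le t\}.
\]
Finally, let $\Sigma_0\subset\overline{B^n_R}$ be a totally geodesic $k$-disk through $y$, orthogonal to $\gamma$, with boundary in $\pr B^n_R$.

\begin{theorem}[Naff--Zhu]\label{thm:main}
If $M=\mathbb S^n$, assume that $\cos(R+\delta)\ge\sqrt{2/k}$. There is a continuous family of functions $G_t\ge0$ on $\overline{B^n_R}$, $t\in[0,1]$, with $G_0=0$ and the following property. For every $k$-dimensional minimal submanifold $\Sigma$ in $B^n_R$ with $\pr\Sigma\subset\pr B^n_R$, the quantity
\[
Q(t)=\frac{1}{|\Sigma_0\cap E_t|}\int_{\Sigma\cap E_t}\left(|\nt r_y|^2-G_t|\nt u|^2\right)
\]
extends continuously to $t=0$ and is nondecreasing on $[0,1]$. It is constant if and only if $\Sigma$ is a totally geodesic disk through $y$ orthogonal to $\gamma$.
\end{theorem}

The functions $G_t$ are explicit. Theorem \ref{thm:precise} below gives them, together with the other monotonicity formulae of \cite[Theorem 4.4]{NZb}. We have made explicit two points that are implicit in \cite{NZb}: the disks pass through $y$, and the hypothesis in the sphere, written there as $\cos(R+\delta)^2\ge 2/k$, is meant with $R+\delta<\pi/2$. Both are necessary (see Remark \ref{rmk:reading}).

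The proof in \cite{NZb} differentiates $Q$ by the coarea formula. Since the weight depends on $t$, this leads to a boundary condition and a divergence condition that couple the weight to a family of vector fields. These are verified in Fermi coordinates about $\gamma$ by differentiating the weight in space and in $t$. We instead compute $Q$ itself. For a divergence-form operator $L$ on $\Sigma$ and an increasing function $B$, we show that
\[
Q(t)=\Theta+\frac1{|\Sigma_0|}\int_\Sigma\big(\varphi_t\,L[B(r_y)]+\psi_t\,L[A(u)]\big)
\]
for the main weight of \cite{NZb}. Here $\Theta$ is the density of $\Sigma$ at $y$, and $\varphi_t,\psi_t$ are nonnegative functions which increase with $t$. Monotonicity follows because $B(r_y)$ and $A(u)$ are $L$-subharmonic. (In $\mathbb R^n$, and for curves in $\mathbb H^n$, we move one term across this identity.) The weight comes out of the product rule and is never differentiated.

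Several ingredients come from earlier work. The sets $E_t$ and the main weight are from \cite{NZb}. The function $B$ and the computations behind Lemma \ref{lem:subharmonic}, which we reprove, are from \cite{NZa}. At $t=1$ our vector field is, up to sign, the one used in \cite{NZa} for the area estimate, which in turn generalises that of Brendle and Hung \cite{BH17}. The closest argument we know is Zhu's second proof of the Euclidean area monotonicity \cite[Section 2]{Zhu18}, also used by Pham \cite{Pha25}, which applies the divergence theorem to the Brendle--Hung field between level sets of $f$. Our contribution is to cut off the field of \cite{NZa} so that it vanishes on $\pr E_t$, and to observe that this gives the weighted formulae in closed form in every space form.

\section{Preliminaries}

Let $\kappa\in\{-1,0,1\}$ be the curvature of $M$ and $\cs=\sn'$, so that $\cs'=-\kappa\sn$ and $\cs^2+\kappa\sn^2=1$. In the sphere we assume $R+\delta<\pi/2$. Then $\cs>0$ on $[0,R+\delta]$ in all cases.

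Throughout, $\Sigma$ is a nonempty, compact, smooth, embedded minimal $k$-submanifold, with interior in $B^n_R$ and boundary in $\pr B^n_R$. Its density $\Theta$ at $y$ is $1$ if $y\in\Sigma$ and $0$ otherwise. We write $\nt$ and $\np$ for the tangential and normal parts of the gradient. For $z\in\{o,y\}$ and $r_z=d(z,\cdot)$, the field $\sn(r_z)\nabla r_z$ has covariant derivative $\cs(r_z)\operatorname{Id}$. Minimality therefore gives
\begin{equation}\label{eq:minimal}
\div_\Sigma\big(\sn(r_z)\nt r_z\big)=k\cs(r_z).
\end{equation}

Let $B$ be a primitive of $1/(\cs^2A')$ on $(0,R+\delta]$, with $B(0+)=0$ if $k=1$. For every $k$ we then have $B(r)=o(r^{1-k})$ as $r\to0$. We also put
\[
a=\frac{kA\cs}{\sn^k},\qquad h=\frac{\sn^{k-2}}{\cs}\,(k\cs^2-2).
\]
Clearly $a>0$. If $\kappa\le0$, then $\cs$ is nondecreasing, so $\sn(r)^k=\int_0^r kA'\cs\le kA(r)\cs(r)$; that is, $a\ge1$.

\subsection{The function $u$}
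We have
\begin{equation}\label{eq:u}
\cs(u)=\cs(R)\,\frac{\cs(r_y)}{\cs(r_o)}\quad(\kappa\neq0),\qquad u^2=R^2+r_y^2-r_o^2\quad(\kappa=0).
\end{equation}
Indeed, the right-hand sides have the required values on $\pr B^n_R$. By the Pythagorean theorem they do not change when a point is replaced by its projection to $\gamma$, so they are constant on slices. We record three consequences.
\begin{enumerate}[label=(U\arabic*)]
\item By \eqref{eq:u}, $r_y<u$ in $B^n_R$. So $f<1$ in $B^n_R$ and $f=1$ on $\pr B^n_R$.
\item The triangle inequality at a boundary point of a slice gives $R-\delta\le u\le R+\delta$, strictly in $B^n_R$ if $y\ne o$. In particular, $u$ is smooth.
\item If $y=o$, then $u\equiv R$. Otherwise, by \eqref{eq:u}, $\nabla u(y)$ is nonzero and tangent to $\gamma$.
\end{enumerate}
Since $u\equiv u(y)$ on $\Sigma_0$, the set $\Sigma_0\cap E_t$ is a disk of radius $A^{-1}(tA(u(y)))$ about $y$. Hence
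\begin{equation}\label{eq:disk}
|\Sigma_0\cap E_t|=t\,|\Sigma_0|,\qquad |\Sigma_0|=A(u(y))\,|\mathbb S^{k-1}|.
\end{equation}

\section{Two subharmonic functions}

Write $c=\cs(r_y)$ and define
\[
L[\phi]=\div_\Sigma\big(c^2\,\nt\phi\big).
\]
The first identity below underlies the classical fixed-centre monotonicity. The second accounts for the motion of the centre.

\begin{lemma}\label{lem:subharmonic}
On $\Sigma\setminus\{y\}$,
\[
L[B(r_y)]=\frac{a(r_y)}{A(r_y)}\,|\np r_y|^2,\qquad L[A(u)]=c^2h(u)\,|\nt u|^2 .
\]
\end{lemma}

\begin{proof}
We have $c^2\nt B(r_y)=\sn(r_y)^{-k}\cdot\sn(r_y)\nt r_y$. By \eqref{eq:minimal}, its divergence is $kc\sn(r_y)^{-k}(1-|\nt r_y|^2)$, which is the first identity.

Differentiating \eqref{eq:u} gives, for every $\kappa$,
\[
Y:=c^2\frac{\sn(u)}{\cs(u)^2}\nt u=\frac{\cs(r_o)\sn(r_y)\nt r_y-\cs(r_y)\sn(r_o)\nt r_o}{\cs(R)} .
\]
By \eqref{eq:minimal}, the two terms in the numerator have the same divergence, so $\div_\Sigma Y=0$. Now $c^2\nt A(u)=(\sn^{k-2}\cs^2)(u)\,Y$ and $(\sn^{k-2}\cs^2)'=\sn^{k-3}\cs\,(k\cs^2-2)$. The second identity follows.
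\end{proof}

\section{Moving-centre monotonicity formulae}

\begin{definition}
For $t\in(0,1]$ let $\tau_t=A^{-1}(tA(u))$, so that $E_t=\{r_y\le\tau_t\}$. Define
\[
\varphi_t=\Big(A(u)-\frac{A(r_y)}{t}\Big)_+,\qquad
\psi_t=\big(B(\tau_t)-B(r_y)\big)_+,\qquad
g_t=\Big(\frac{c\,tA'(u)}{\cs(\tau_t)A'(\tau_t)}\Big)^2 .
\]
\end{definition}

The functions $\varphi_t,\psi_t$ are nondecreasing in $t$ and vanish exactly where $f\ge t$. Since $t/A'(\tau_t)=A(\tau_t)/(A(u)A'(\tau_t))\le\tau_t/A(u)$, we have $g_t\to0$ uniformly as $t\to0$. We set $g_0=0$.

\begin{proposition}\label{prop:identity}
For every $t\in(0,1]$,
\begin{equation}\label{eq:identity}
\frac1t\int_{\Sigma\cap E_t}\big(|\nt r_y|^2-g_t|\nt u|^2\big)
=\Theta|\Sigma_0|+\int_\Sigma\big(\varphi_tL[B(r_y)]+\psi_tL[A(u)]\big).
\end{equation}
\end{proposition}

\begin{proof}
The vector field
\[
X_t=c^2\big(\varphi_t\nt B(r_y)+\psi_t\nt A(u)\big)
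\]
is locally Lipschitz on $\Sigma\setminus\{y\}$, and it vanishes on $\pr\Sigma$ and outside $E_t$. Recall that $\nabla(p_+)=1_{\{p\ge0\}}\nabla p$ almost everywhere for a smooth function $p$. So, almost everywhere on $\Sigma\cap E_t$,
\begin{align*}
&\div_\Sigma X_t-\varphi_tL[B(r_y)]-\psi_tL[A(u)]\\
&\quad=c^2\big\langle\nt A(u)-\tfrac1t\nt A(r_y),\nt B(r_y)\big\rangle
+c^2\big\langle\nt B(\tau_t)-\nt B(r_y),\nt A(u)\big\rangle\\
&\quad=-\tfrac1t\big(|\nt r_y|^2-g_t|\nt u|^2\big).
\end{align*}
In the last step the mixed terms cancel, and we used $A'B'=\cs^{-2}$ and $A'(\tau_t)\nabla\tau_t=tA'(u)\nabla u$. If $y\notin\Sigma$, the divergence theorem now gives \eqref{eq:identity}.

If $y\in\Sigma$, we integrate over $\Sigma\cap\{r_y\ge\varepsilon\}$ and let $\varepsilon\to0$. Near $y$ we have $|\np r_y|=O(r_y)$, so by Lemma \ref{lem:subharmonic} all the integrands in \eqref{eq:identity} are $O(r_y^{1-k})$, hence integrable. Moreover,
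\[
X_t=A(u(y))\,r_y^{1-k}\,\nt r_y+c^2B(\tau_t)\nt A(u)+o(r_y^{1-k}),
\]
and the middle term is smooth. So the flux of $X_t$ out of $\Sigma\cap\{r_y\le\varepsilon\}$ tends to $A(u(y))|\mathbb S^{k-1}|=|\Sigma_0|$. This is the term $\Theta|\Sigma_0|$ in \eqref{eq:identity}.
\end{proof}

When $h(u)\ge0$, the right-hand side of \eqref{eq:identity} is nondecreasing in $t$, which is already the main monotonicity formula. The next theorem adds the variants and the equality case.

\begin{theorem}\label{thm:precise}
Let $i\in\{0,1\}$, with $i=0$ if $M=\mathbb S^n$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\cs^2\ge2$ on $[R-\delta,R+\delta]$, and $G_t=g_t$;
\item $M=\mathbb R^n$, and $G_t=0$;
\item $M=\mathbb H^n$, $k=1$, and $G_t=\Big(1-\dfrac{\sinh(2tu)}{t\sinh(2u)}\Big)g_t$.
\end{enumerate}
Then $0\le G_t\le g_t$, and
\[
Q_i(t)=\frac1{|\Sigma_0\cap E_t|}\int_{\Sigma\cap E_t}\big(|\nt r_y|^2+i|\np r_y|^2-G_t|\nt u|^2\big)
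\]
is nondecreasing on $(0,1]$, with $Q_i(0+)=\Theta$. Except in case \textup{(a)} with $(M,k)=(\mathbb R^n,2)$, it is constant if and only if $\Sigma$ is a totally geodesic disk through $y$ orthogonal to $\gamma$.
\end{theorem}

Theorem \ref{thm:main} follows by taking $i=0$ and using (b) in $\mathbb R^n$, (c) for curves in $\mathbb H^n$, and (a) in all other cases.

\begin{remark}
In the notation of \cite{NZb} one has $c=\cs(s-s_y)\cs(\rho)$, so cases (a) and (b) give exactly the weights $w_{t,i,1}$ and $w_{t,i,0}$ of that paper. The condition in (a) can fail for curves in $\mathbb H^n$, which is why we include (c). The exception to rigidity is genuine: in $\mathbb R^n$ with $k=2$ we have $h\equiv0$, so \eqref{eq:identity} is constant in $t$ on every flat disk through $y$. If $y=o$, then $\nabla u=0$, the proof needs no condition on $h$, and it gives the fixed-centre formulae (see \cite{And82,GS87}).
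\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
The bounds $0\le G_t\le g_t$ are clear in (a) and (b), and follow from the convexity of $\sinh$ in (c). By \eqref{eq:disk}, \eqref{eq:identity} and Lemma \ref{lem:subharmonic},
\begin{equation}\label{eq:excess}
Q_i(t)=\Theta+\frac1{|\Sigma_0|}\int_{\Sigma\cap E_t}\big(\alpha_t|\np r_y|^2+\beta_t|\nt u|^2\big),
\end{equation}
where
\[
\alpha_t=\frac{a(r_y)}{f}-\frac{a(r_y)-i}{t},\qquad \beta_t=c^2h(u)\psi_t+\frac{g_t-G_t}{t}.
\]
We claim that at each point other than $y$, both coefficients are nonnegative and nondecreasing for $t\in[f,1]$. For $\alpha_t$ this holds because $a\ge i$. For $\beta_t$ we take the cases in turn.
\begin{enumerate}[label=(\alph*)]
\item Here $\beta_t=c^2h(u)\psi_t$, and $h(u)\ge0$ by (U2).
\item Here $g_t/t=(u/\tau_t)^{k-2}$ and $h(u)\psi_t=(u/r_y)^{k-2}-(u/\tau_t)^{k-2}$, so $\beta_t=(u/r_y)^{k-2}$.
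\item Here $\tau_t=tu$, $B=\tanh$ and $h(u)=\tanh u-2/\sinh(2u)$, while $(g_t-G_t)/t=2c^2\tanh(tu)/\sinh(2u)$. So
\[
\beta_t=c^2\Big(\psi_t\tanh u+\frac{2\tanh r_y}{\sinh(2u)}\Big).
\]
\end{enumerate}
This proves the claim, and so $Q_i$ is nondecreasing. As $t\to0$ the sets $E_t$ shrink to $\{y\}$, and dominated convergence in \eqref{eq:excess} gives $Q_i(0+)=\Theta$.

On a totally geodesic disk through $y$ orthogonal to $\gamma$, both $\np r_y$ and $\nt u$ vanish, so $Q_i\equiv1$. Conversely, suppose that $Q_i$ is constant. Then the integrand in \eqref{eq:excess} vanishes for $t=1$. By (U1), $\alpha_1>0$ on $B^n_R\setminus\{y\}$, so $\nabla r_y$ is tangent to $\Sigma$. As the ball is convex, $\Sigma$ contains the geodesic segment from each of its interior points to $y$. Thus $y\in\Sigma$, and $\Sigma$ lies in the disk $D=\exp_y(T_y\Sigma)\cap\overline{B^n_R}$. The interior of $\Sigma$ is open and closed in that of $D$, so $\Sigma=D$.

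If $y\neq o$ and we are not in the excluded case, then also $\beta_1>0$ on $B^n_R\setminus\{y\}$; in case (a) this uses the strict inequalities in (U2). Hence $\nt u\equiv0$, and (U3) shows that $T_y\Sigma$ is orthogonal to $\gamma$.
\end{proof}

\begin{corollary}[\cite{BH17,NZa}]
Under the hypotheses of Theorem \ref{thm:main}, if $y\in\Sigma$ then $|\Sigma|\ge|\Sigma_0|$. Equality holds if and only if $\Sigma$ is a totally geodesic disk through $y$ orthogonal to $\gamma$.
\end{corollary}

\begin{proof}
The integrand of $Q$ is at most $1$, so $|\Sigma|/|\Sigma_0|\ge Q(1)\ge Q(0)=1$. Equality forces $Q$ to be constant, and the converse is clear.
\end{proof}

\begin{remark}\label{rmk:reading}
We explain the two conventions in Theorem \ref{thm:main}. First, a disk that misses $y$ also misses $E_t$ for small $t$. It cannot serve as $\Sigma_0$, and by \eqref{eq:excess} its $Q$ is not constant.

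Second, the theorem is false in the sphere if $\cos(R+\delta)^2\ge2/k$ is allowed to hold with a negative cosine. Fix $k\ge3$ and $\delta<\pi/2$ with $\sin^2\delta>2/k$, and let $R\to\pi/2$. By \eqref{eq:u}, $E_1\cap B^n_R=B^n_R\cap\{r_y\le\pi/2\}$, the domain discussed in \cite[Section 5]{NZa}. Let $\Sigma$ be a totally geodesic disk through $o$ and $y$. For any continuous family $G_t\ge0$ with $G_0=0$ we have $Q(0+)=1$, whereas $Q(1)\le|\Sigma\cap E_1|/|\Sigma_0|\to1-\delta/\pi$.
\end{remark}

\end{document}
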